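\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Asymptotically Optimal Dictatorship Test\\ with Perfect Completeness}
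\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dictatorship test reads $k$ values of a Boolean function in order to tell dictators from functions that have no influential variable. It has \emph{perfect completeness} if it never rejects a dictator. Its \emph{soundness} is the largest probability with which it accepts a function of the second kind.

We give, for every $k$, a non-adaptive $k$-query test with perfect completeness and soundness $(1+o(1))\frac{k}{2^k}$. This is asymptotically optimal, since no such test has soundness below $\frac{k+1}{2^k}$. The best previous bound was $\frac{2k+1}{2^k}$, proved by Bhangale, Khot and Thiruvenkatachari when $k\ge 7$ and $k+1$ is a power of two. For each of these values of $k$ we also obtain the bound $\frac32\cdot\frac{k+1}{2^k}$.
\end{abstract}

\section{Introduction}

A property tester inspects a function at a few random places and must decide whether the function has a given property or is far from having it. The tester is \emph{non-adaptive} if it chooses all of these places before it sees any value. We study testers for the property of being a \emph{dictator}. We write outputs as signs, so the dictators are the functions $f:\{0,1\}^n\to\{-1,+1\}$ of the form $f(x)=(-1)^{x_t}$.

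Dictatorship tests are the inner component of many probabilistically checkable proofs (PCPs), and their parameters govern the resulting hardness of approximation for constraint satisfaction problems. To say anything about \emph{satisfiable} instances, one needs a test with \emph{perfect completeness}, that is, one that accepts every dictator with probability $1$. This requirement forbids the usual device of adding independent noise to the queries. The question addressed here is how much it costs in soundness.

\paragraph{Distance from a dictator function:}
We use the same notion as \cite{BKT17}. A function $f$ on $\{0,1\}^n$ is \emph{$(d,\tau)$-quasirandom} if
\[
\sum_{S\ni t,\ |S|\le d}\hat f(S)^2\le\tau\qquad\text{for every }t\in[n].
\]
Let $s_k$ be the infimum of the numbers $s$ with the following property. There are $d$ and $\tau>0$ such that, for every $n$, some non-adaptive $k$-query test with perfect completeness accepts each $(d,\tau)$-quasirandom $f:\{0,1\}^n\to\{-1,+1\}$ with probability at most $s$.

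Bhangale, Khot and Thiruvenkatachari \cite{BKT17} proved that $s_k\le\frac{2k+1}{2^k}$ when $k\ge7$ and $k+1$ is a power of two. Our main theorem removes the factor $2$ and the restriction on the form of $k$.

\begin{theorem}\label{thm:main}
For every $\eta>0$ and every sufficiently large integer $k$, there is a non-adaptive $k$-query dictatorship test with perfect completeness and soundness at most $(1+\eta)\frac{k}{2^k}$. That is, $s_k\le(1+o(1))\frac{k}{2^k}$.
\end{theorem}

A simpler instance of the same test improves on \cite{BKT17} for every $k$ treated there, including the small ones.

\begin{theorem}\label{thm:small}
If $k\ge 7$ and $k+1$ is a power of two, then $s_k\le\frac32\cdot\frac{k+1}{2^k}$.
\end{theorem}

The following lower bound is the dictatorship test version of an argument of Trevisan \cite{Tre00}. Together with Theorem~\ref{thm:main} it gives $s_k=(1+o(1))\frac{k}{2^k}$.

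\begin{proposition}\label{prop:lower}
For every $k$, $s_k\ge\frac{k+1}{2^k}$.
\end{proposition}

\begin{remark}
Like \cite{BKT17}, this paper is about the test itself, and we do not claim a PCP with these parameters. The predicate in Theorem~\ref{thm:main} is found by the probabilistic method. The constants $d$ and $\tau$ come from a compactness argument, and we give no bounds on them.
\end{remark}

\subsection{Previous Work}

Dictatorship tests go back to Bellare, Goldreich and Sudan \cite{BGS98} and to Parnas, Ron and Samorodnitsky \cite{PRS02}. H{\aa}stad \cite{Has01} used them to prove optimal inapproximability results. With three queries and perfect completeness the best soundness is $5/8$. The test is due to O'Donnell and Wu \cite{OW09}, and the matching algorithm to Zwick \cite{Zwi98}.

For large $k$ and completeness $1-\eps$, Samorodnitsky and Trevisan \cite{ST09} obtained soundness $O(k)/2^k$, and Austrin and Mossel \cite{AM09} obtained $(1+o(1))k/2^k$ from pairwise independent distributions. Chan \cite{Cha16} gave PCPs with soundness $O(k)/2^k$ in this regime. Recent algorithms for Boolean Max $k$-CSP \cite{Bak26,Mak26} reach the approximation ratio $(1-o(1))k/2^k$.

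With perfect completeness, Chen \cite{Che09} gave an adaptive test with soundness $O(k^3)/2^k$. Tamaki and Yoshida \cite{TY15} gave a non-adaptive one with soundness $(2k+3)/2^k$, and \cite{BKT17} lowered this to $(2k+1)/2^k$. We know of no later improvement. Braverman, Khot, Lifshitz and Minzer \cite{BrKLM21} turned the test of \cite{BKT17} into a hardness result under the Rich $2$-to-$1$ Games Conjecture. Huang \cite{Hua13} constructed an unconditional PCP with perfect completeness and soundness $2^{\tilde O(k^{1/3})}/2^k$.

Bhangale, Khot and Minzer \cite{BKM22} identified \emph{Abelian embeddings} of the predicate as the main obstacle to analyzing tests without noise. We use two inverse theorems of Bhangale, Khot, Liu and Minzer \cite{BKLM6,BKLM7} from this line of work as black boxes. Our decomposition of a function into characters times low-degree functions is in the spirit of the mixed invariance principle for $3$-ary predicates in \cite{BKM24}. We carry it out with characteristic factors, as in \cite{HK05}, on an ultraproduct, as in \cite{ES12}.

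The sum over a dual code to which we reduce also appears in the study of leakage-resilient secret sharing \cite{BDIR18}. There, Maji, Paskin-Cherniavsky, Suad and Wang \cite{MPSW21} showed that random linear codes of rate above $1/2$ over large prime fields are resilient. We need a statement of this type for a code that is mostly fixed, has $0/1$ generators, and is read over an arbitrary Abelian group.

\subsection{Proof Overview}

The test samples a $k\times n$ matrix whose columns are drawn independently from a distribution on a set $P\subseteq\{0,1\}^k$. It queries $f$ on the rows and accepts if the answers form a point of $P$. We want $P$ to be small, and we want the answers of a quasirandom function to be nearly uniform, so that the soundness is about $|P|/2^k$. As in earlier tests, almost all of the probability is placed on the $k+1$ rows of a Hadamard matrix. These are pairwise independent, which defeats functions of low degree. The remaining points of $P$ have to defeat functions of high degree.

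The troublesome functions come from linear relations. If $\sum_i a_iy_i\equiv0\pmod p$ for all $a\in P$, then the functions $\exp(2\pi\sqrt{-1}\,y_i|x|/p)$ are perfectly correlated under the test. In \cite{BKT17} all relations are destroyed by adding the $k$ unit vectors to $P$. For a skew Hadamard matrix about $k/2$ unit vectors suffice, and this leads to Theorem~\ref{thm:small}. One cannot remove all relations more cheaply, because a Hadamard matrix has rank at most about $k/2$ modulo every prime dividing $(k+1)/4$.

To prove Theorem~\ref{thm:main} we therefore \emph{keep} most of the relations and show that they are harmless. We start from a Paley matrix for which $(k+1)/4$ has only large prime factors, and add two families of points.

The first family consists of the rows and columns of a $\sqrt k\times\sqrt k$ grid laid over the queries. Each query is then the intersection of two sets in $P$. Two applications of Cauchy--Schwarz reduce the $k$-wise correlation to a $3$-wise one, to which the inverse theorem of \cite{BKLM6} applies. It follows that only the part of $f$ spanned by characters times low-degree functions matters. After the purely low-degree part is removed, the deviation of the answers from uniform is bounded by a weighted sum $Z(P)$ over the relations of $P$.

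The second family consists of $\eta k$ random points. They turn the group of relations into a code with linear distance and rate slightly below $1/2$, in which few codewords have most of their entries in prescribed short lists. The rate condition controls the terms of $Z(P)$ that involve many small Fourier coefficients. The other two conditions control the remaining terms. As a result $Z(P)$ is exponentially small in $k$.

\section{Organization}
Section~\ref{sec:prelim} collects the tools that we use. Section~\ref{sec:test} defines the test, and Section~\ref{sec:analysis} analyzes it and proves the three results above. The analysis relies on three analytic lemmas, proved in Section~\ref{sec:proofs}, and on the existence of a good predicate, proved in Section~\ref{sec:code}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $e(u)=\exp(2\pi\sqrt{-1}\,u)$. For $u\in\R/\Z$, $\|u\|$ is the distance from $u$ to $0$. The indicator vector of a set $R$ is $\one_R$, and $\one$ is the all-ones vector. The identity and all-ones matrices are $I$ and $J$.

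\subsection{Analysis of Functions over Product Spaces}

Let $g:\Omega^n\to\C$, where $\Omega$ is a finite probability space. Put $\Inf_t[g]=\frac12\E|g(x)-g(x')|^2$, where $x'$ is obtained from $x$ by resampling coordinate $t$, and put $\Inf[g]=\sum_t\Inf_t[g]$. The noise operator $T_\rho$ resamples each coordinate with probability $1-\rho$. It is a self-adjoint contraction of $L^2$, and it does not increase the supremum norm. For $0<\rho<1$ the Efron--Stein decomposition gives
\begin{equation}\label{eq:noise}
\|g-T_\rho g\|_2^2\le(1-\rho)\,\Inf[g],\qquad \Inf[T_\rho g]\le\frac{\|g\|_2^2}{1-\rho}.
\end{equation}
If $g_1,\dots,g_q$ are bounded by $1$, then by the triangle inequality and Cauchy--Schwarz,
\begin{equation}\label{eq:product}
\Inf[g_1\cdots g_q]\le q\sum_i\Inf[g_i].
\end{equation}

The cube $\{0,1\}^n$ always carries the uniform measure. We write $g=\sum_S\hat g(S)\phi_S$, where $\phi_S(x)=\prod_{t\in S}(-1)^{x_t}$. For each $t$ we have $g=E_tg+(-1)^{x_t}D_tg$, where $E_tg$ and $D_tg$ do not depend on $x_t$. Both are bounded by $\|g\|_\infty$, and $\Inf_t[g]=\|D_tg\|_2^2$.

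\subsection{Hypercontractivity}

\begin{theorem}[Bonami; see \cite{OD14}]\label{thm:hyper}
For $r\ge2$ and $g:\{0,1\}^n\to\R$, we have $\|T_{1/\sqrt{r-1}}\,g\|_r\le\|g\|_2$.
\end{theorem}

\subsection{Inverse Theorems}

A distribution on $\Sigma_1\times\Sigma_2\times\Sigma_3$ is \emph{pairwise-connected} if, for all $i\ne j$, the support of its marginal on $\Sigma_i\times\Sigma_j$ is a connected bipartite graph on $\Sigma_i\sqcup\Sigma_j$. All alphabets below are finite, and norms and inner products refer to the marginal distributions.

\begin{theorem}[{\cite[Theorem 1]{BKLM6}}]\label{thm:inv3}
Let $\xi$ be pairwise-connected and let $\eps>0$. There are $d$ and $\kappa>0$, depending only on $\xi$ and $\eps$, such that the following holds. Suppose that $h_i:\Sigma_i^n\to\C$ are bounded by $1$ and $|\E_{\xi^{\otimes n}}[h_1(x_1)h_2(x_2)h_3(x_3)]|\ge\eps$. Then $|\ip{h_1}{L\cdot\Pi}|\ge\kappa$ for some $L$ of degree at most $d$ with $\|L\|_2\le1$, and some $\Pi(x)=\prod_t\Pi_t(x_t)$ with $|\Pi_t|\equiv1$ for all $t$.
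\end{theorem}

An \emph{Abelian embedding} of a distribution on $\Sigma_1\times\dots\times\Sigma_q$ consists of an Abelian group $G$ and maps $\sigma_i:\Sigma_i\to G$, not all constant, such that $\sum_i\sigma_i(a_i)=0$ for every $a$ in the support. The next result is needed only for Theorem~\ref{thm:small}.

\begin{theorem}[{\cite[Theorem 1]{BKLM7}}]\label{thm:invk}
Let $\mu$ have no Abelian embedding and let $\eps>0$. There is $\kappa>0$ such that the following holds for all sufficiently large $n$. If $h_i:\Sigma_i^n\to\C$ are bounded by $1$ and $|\E_{\mu^{\otimes n}}\prod_ih_i(x_i)|\ge\eps$, then $\ip{h_i}{T_{1-\kappa}h_i}\ge\kappa$ for every $i$.
\end{theorem}

\subsection{Limit Spaces}\label{sec:limit}

Fix integers $n_m\to\infty$ and a non-principal ultrafilter on the indices $m$. All limits in $m$ are taken along this ultrafilter. The ultraproduct of a sequence of finite probability spaces carries a probability measure, the Loeb measure, with two standard properties \cite{Loe75,ES12}.
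\begin{itemize}
\item A uniformly bounded sequence of functions $g^{(m)}$ defines a measurable function $g=\lim g^{(m)}$, and $\E g=\lim\E g^{(m)}$.
\item Every measurable function bounded by $C$ is almost everywhere the limit of a sequence bounded by $C$. The sequence can be taken real if the function is real.
\end{itemize}

Let $X$ be the ultraproduct of the cubes $\{0,1\}^{n_m}$. The operator $T_\rho$ acts on $L^\infty(X)$ term by term, and remains a self-adjoint contraction in the $L^2$ norm.

Let $\lambda$ be a distribution on $\{0,1\}^q$ with uniform marginals. We view a sample from $\lambda^{\otimes n}$ as a $q\times n$ matrix with rows $x_1,\dots,x_q$. The rows are measure-preserving maps from the ultraproduct of the spaces $\lambda^{\otimes n_m}$ to $X$. For $g_i=\lim g_i^{(m)}$ in $L^\infty(X)$, set
\[
\Lambda_\lambda(g_1,\dots,g_q)=\E\prod_ig_i(x_i)=\lim\E_{\lambda^{\otimes n_m}}\prod_ig_i^{(m)}(x_i).
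\]
For every $i$,
\begin{equation}\label{eq:cont}
|\Lambda_\lambda(g_1,\dots,g_q)|\le\|g_i\|_2\prod_{j\ne i}\|g_j\|_\infty .
\end{equation}
So a multilinear identity between such forms extends from a class of bounded functions to all bounded functions in its $L^2$ closure, one argument at a time. We refer to this as extension \emph{by density}.

Call $g\in L^\infty(X)$ \emph{smooth} if it is the limit of a sequence for which $\|g^{(m)}\|_\infty+\Inf[g^{(m)}]$ is bounded. By \eqref{eq:noise}, $T_\rho g$ is smooth for every $g\in L^\infty(X)$ and $\rho<1$. By \eqref{eq:product}, the smooth functions form an algebra, which contains the constants and is closed under conjugation. Any such algebra of bounded functions is dense in $L^2$ of the $\sigma$-algebra that it generates. We call this $\sigma$-algebra $\cB_0$.

Let $\Theta=\prod_m(\R/\Z)^{n_m}$. Each $\theta\in\Theta$ defines a \emph{character} $\chi_\theta$ on $X$, the limit of the functions $x\mapsto e(\sum_t\theta_t^{(m)}x_t)$. Consider the subgroup
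\[
\Theta_0=\Big\{\theta\in\Theta:\ \lim\sum_t\|\theta^{(m)}_t\|^2<\infty\Big\}.
\]
If $\theta\in\Theta_0$ then $\chi_\theta$ is smooth, because coordinate $t$ has influence at most $\pi^2\|\theta_t^{(m)}\|^2$. The group $\Theta_0$ is divisible, as one sees by representing each $\theta_t^{(m)}$ in $[-\frac12,\frac12)$ and dividing there. A divisible subgroup of an Abelian group is a direct summand, so we may fix a subgroup $\Gamma$ with
\[
\Theta=\Theta_0\oplus\Gamma .
\]
Let $\cB$ be the $\sigma$-algebra generated by $\cB_0$ and all the characters. The functions $\chi_\gamma s$, with $\gamma\in\Gamma$ and $s$ smooth, span an algebra that is closed under conjugation and contains every character. Hence their span is dense in $L^2(\cB)$.

\section{The Dictatorship Test}\label{sec:test}

It is convenient to construct a predicate on $q\ge k$ bits and to query only the first $k$ of them.

\subsection{The Predicate}

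A \emph{skew core} is a matrix $B\in\{0,1\}^{q\times q}$ such that
\begin{equation}\label{eq:core}
B+B^{\mathsf T}=I+J,\qquad B^{\mathsf T}B=N(I+J),\qquad\text{where } N=\frac{q+1}4 .
\end{equation}
Let $H(B)$ consist of the zero vector and the $q$ rows of $B$. By the second identity, the bits of a uniformly random point of $H(B)$ are unbiased and pairwise independent. By the first, over any field $2\operatorname{rank}B\ge\operatorname{rank}(I+J)\ge q-1$, so
\begin{equation}\label{eq:rank}
\dim\ker B\le\frac{q+1}2 .
\end{equation}
(Michael and Wallis \cite{MW98} determine the full Smith normal form of skew Hadamard matrices.) We use two classical families.
\begin{itemize}
\item For a prime $q\equiv3\pmod4$, the \emph{Paley core} \cite{Pal33} is indexed by $\F_q$. Its $(a,i)$ entry is $1$ exactly when $i-a$ is a square, zero included. It is a circulant matrix.
\item Suppose that $q+1\ge4$ is a power of two. Starting from $M=(1)$ and repeating $M\mapsto\left(\begin{smallmatrix}M&M\\-M^{\mathsf T}&M^{\mathsf T}\end{smallmatrix}\right)$ gives a Hadamard matrix of order $q+1$ with $M+M^{\mathsf T}=2I$. Its first row is all ones. Deleting the first row and column, and replacing $-1$ by $0$, gives a skew core.
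\end{itemize}

\begin{definition}
Let $0\in P\subseteq\{0,1\}^q$. For an Abelian group $G$, the \emph{relations} of $P$ over $G$ form the group
\[
Y(G)=\Big\{y\in G^q:\ \ip ay:=\sum_ia_iy_i=0\text{ for all }a\in P\Big\}.
\]
A \emph{weight} on $G$ is a function $w:G\to[0,1]$ with $w(0)=1$, $w(\gamma)=w(-\gamma)$ and $\sum_{\gamma\ne0}w(\gamma)^2\le1$. Define
\[
Z(P)=\sup\sum_{y\in Y(G)\setminus\{0\}}\ \prod_{i=1}^qw_i(y_i),
\]
where the supremum is over all Abelian groups $G$ and all weights $w_1,\dots,w_q$ on $G$.
\end{definition}

\begin{definition}
The set $P$ is \emph{separating} if for every $i\in[q]$ there are $R,C\subseteq[q]$ with $\one_R,\one_C\in P$ and $R\cap C=\{i\}$. It is \emph{rigid} if $Y(G)=\{0\}$ for every $G$. It is \emph{admissible} if it contains $H(B)$ for some skew core $B$ and is separating or rigid.
\end{definition}

A rigid set has $Z(P)=0$. Moreover, a distribution whose support is rigid has no Abelian embedding, since an embedding would give the nonzero relation $y_i=\sigma_i(1)-\sigma_i(0)$.

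We will use the following observation to pass from arbitrary groups to prime fields.

\begin{observation}\label{obs:prime}
If $y\in Y(G)$ is nonzero and $ey=0$ for a positive integer $e$, then for some prime $p\mid e$ there is a nonzero $y'\in Y(\F_p)$ whose support is contained in that of $y$.
\end{observation}
\begin{proof}
Some multiple of $y$ has prime order $p\mid e$. Its entries lie in the $\F_p$-vector space $\{\gamma\in G:p\gamma=0\}$. Apply, entry by entry, a linear functional that does not vanish on all of them.
\end{proof}

The next two lemmas supply the predicates for Theorems~\ref{thm:small} and~\ref{thm:main}.

\begin{lemma}\label{lem:rigid}
If $q+1\ge4$ is a power of two, there is an admissible $P\subseteq\{0,1\}^q$ with $|P|\le\frac32(q+1)$ and $Z(P)=0$.
\end{lemma}
\begin{proof}
Let $B$ be a skew core. By \eqref{eq:rank}, there is a set $E$ of at most $(q+1)/2$ coordinates on which no nonzero vector in the kernel of $B$ over $\F_2$ vanishes. Let $P=H(B)\cup\{\one_{\{i\}}:i\in E\}$, so that $Y(\F_2)=\{0\}$.

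If $y\in Y(G)$, then \eqref{eq:core} gives $N(y_i+\sum_jy_j)=0$ for every $i$. Summing over $i$ gives $N(q+1)\sum_jy_j=0$, and hence $N(q+1)y=0$. Since $N(q+1)$ is a power of two, Observation~\ref{obs:prime} shows that $y=0$. So $P$ is rigid.
\end{proof}

\begin{lemma}\label{lem:predicate}
For every $0<\eta\le1$ there are $p_0$ and $q_0$ such that the following holds. Let $q\ge q_0$ be a prime with $q\equiv3\pmod4$, such that all prime factors of $(q+1)/4$ exceed $p_0$. Then there is an admissible $P\subseteq\{0,1\}^q$ with $|P|\le(1+2\eta)q$ and $Z(P)\le\eta$.
\end{lemma}

Lemma~\ref{lem:predicate} is proved in Section~\ref{sec:code}.

\subsection{The Distribution}

Let $P\supseteq H(B)$ be admissible, and let $\mu_0$ be the uniform distribution on $H(B)$.

\begin{observation}\label{obs:nu}
There is a distribution $\nu$ with uniform marginals whose support is exactly $P$.
\end{observation}
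\begin{proof}
The distribution $\mu_0$ has mean $c=\frac12\one$ and a nonsingular covariance matrix. So $c$ is an interior point of the convex hull of $H(B)$. Let $c'$ be the average of the points of $P$. For small $\zeta>0$, the point $(c-\zeta c')/(1-\zeta)$ is the mean of some distribution on $H(B)$. Mix that distribution with the uniform distribution on $P$, using weights $1-\zeta$ and $\zeta$.
\end{proof}

For $0<\delta<1$ we define
\[
\mu=(1-\delta)\mu_0+\delta\nu .
\]
This distribution also has uniform marginals and support $P$.

\subsection{The Test}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Test $\cT_{k,P,\delta}$} on $f:\{0,1\}^n\to\{-1,+1\}$, where $P\subseteq\{0,1\}^q$ and $k\le q$.
\begin{enumerate}
\item Sample a $q\times n$ matrix from $\mu^{\otimes n}$, and call its rows $x_1,\dots,x_q$.
\item For each $i\in[k]$, choose an independent uniform bit $b_i$ and set $z_i=(-1)^{b_i}f(x_i\oplus b_i\one)$.
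\item Accept if there is $a\in P$ such that $z_i=(-1)^{a_i}$ for all $i\in[k]$.
\end{enumerate}
\end{minipage}}
\end{center}

The bits $b_i$ implement folding. If $f$ is assumed to be folded, as in \cite{BKT17}, they can be omitted.

\section{Analysis of the Dictatorship Test}\label{sec:analysis}

\subsection{Completeness}
If $f(x)=(-1)^{x_t}$, then $z_i=(-1)^{a_i}$, where $a$ is column $t$ of the sampled matrix. This column lies in $P$, so the test always accepts.

\subsection{Soundness}

\begin{lemma}\label{lem:soundness}
If $P\subseteq\{0,1\}^q$ is admissible and $k\le q$, then $s_k\le\frac{|P|}{2^k}\,(1+Z(P))$.
\end{lemma}

This follows from a statement about $q$ possibly different functions.

\begin{lemma}\label{lem:main}
Let $P$ be admissible, $0<\delta<1$ and $\eps>0$. There are $d$ and $\tau>0$ such that, for every $n$ and all $(d,\tau)$-quasirandom $f_1,\dots,f_q:\{0,1\}^n\to[-1,1]$ of mean zero,
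\[
\Big|\E_{\mu^{\otimes n}}\prod_{i=1}^q\big(1+f_i(x_i)\big)-1\Big|\le Z(P)+q3^q\sqrt\delta+\eps .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:soundness}]
Let $f$ be $(d,\tau)$-quasirandom, and put $f^{\rm odd}(x)=\frac12(f(x)-f(x\oplus\one))$. This function keeps the Fourier coefficients of $f$ on sets of odd size and has no others. So it is $(d,\tau)$-quasirandom and has mean zero. Given the matrix, the $z_i$ are independent signs with means $f^{\rm odd}(x_i)$. Hence, for each $a\in P$,
\[
\Pr\big[z_i=(-1)^{a_i}\text{ for all }i\in[k]\big]=2^{-k}\,\E\prod_{i\le k}\big(1+(-1)^{a_i}f^{\rm odd}(x_i)\big).
\]
Apply Lemma~\ref{lem:main} with $f_i=(-1)^{a_i}f^{\rm odd}$ for $i\le k$ and $f_i=0$ for $i>k$, and sum over $a\in P$. The test $\cT_{k,P,\delta}$ accepts $f$ with probability at most $|P|2^{-k}(1+Z(P)+q3^q\sqrt\delta+\eps)$. Both $\delta$ and $\eps$ can be taken arbitrarily small.
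\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
Theorem~\ref{thm:small} follows from Lemmas~\ref{lem:rigid} and~\ref{lem:soundness} with $q=k$.

For Theorem~\ref{thm:main}, fix $0<\eta\le1$, take $p_0$ from Lemma~\ref{lem:predicate}, and let $W$ be the product of the odd primes up to $p_0$. By the prime number theorem for arithmetic progressions, for every large $k$ there is a prime $q\in[k,(1+\eta)k]$ with $q\equiv3\pmod8$ and $q\equiv1\pmod W$. Then $(q+1)/4$ is odd and coprime to $W$. Lemmas~\ref{lem:predicate} and~\ref{lem:soundness} give $s_k\le(1+2\eta)(1+\eta)^2k/2^k$, and $\eta$ is arbitrary.
\end{proof}

We prove Lemma~\ref{lem:main} in the limit space of Section~\ref{sec:limit}, using the next three lemmas. In the first two, $P$ is admissible and $\mu$ is the test distribution.

\begin{lemma}\label{lem:structure}
Let $h_1,\dots,h_q\in L^\infty(X)$ be real. If $\E[h_i\mid\cB]=0$ for some $i$, then $\Lambda_\mu(h_1,\dots,h_q)=0$.
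\end{lemma}

\begin{lemma}\label{lem:lowdeg}
Let $f=\lim f^{(m)}$, where $f^{(m)}:\{0,1\}^{n_m}\to[-1,1]$ is $(m,1/m)$-quasirandom and has mean zero. If $h_i=\E[f\mid\cB_0]$ and $h_j\in L^\infty(\cB)$ for $j\ne i$, then
\[
|\Lambda_\mu(h_1,\dots,h_q)|\le\sqrt\delta\prod_{j\ne i}\|h_j\|_\infty .
\]
\end{lemma}

\begin{lemma}\label{lem:char}
Let $q\ge1$, and let $\lambda$ be a distribution on $\{0,1\}^q$ with uniform marginals and $\lambda(0)>0$. For $y\in\Gamma^q$ and $s_1,\dots,s_q\in L^\infty(\cB_0)$,
\[
\Lambda_\lambda(\chi_{y_1}s_1,\dots,\chi_{y_q}s_q)=
\begin{cases}
\Lambda_\lambda(s_1,\dots,s_q)&\text{if $\ip ay=0$ for all $a$ in the support of $\lambda$,}\\
0&\text{otherwise.}
\end{cases}
\]
In particular, taking $q=1$, we have $\E[\chi_\gamma\mid\cB_0]=0$ for every nonzero $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose that the lemma fails. Then for each $m$ there is a counterexample $f_1^{(m)},\dots,f_q^{(m)}$ with $d=m$ and $\tau=1/m$, on some cube $\{0,1\}^{n_m}$. By adding dummy variables we may assume that $n_m\to\infty$. Let $f_i=\lim f_i^{(m)}$. It suffices to prove that
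\begin{equation}\label{eq:goal}
|\Lambda_\mu(1+f_1,\dots,1+f_q)-1|\le Z(P)+q3^q\sqrt\delta .
\end{equation}

By Lemma~\ref{lem:structure}, we may replace the $f_i$ one at a time by $\E[f_i\mid\cB]$ without changing the left side. Let
\[
g_i=\E[f_i\mid\cB]-\E[f_i\mid\cB_0],
\]
so that $|1+g_i|\le3$. By Lemma~\ref{lem:lowdeg}, replacing the functions $\E[f_i\mid\cB]$ one at a time by $g_i$ costs at most $3^{q-1}\sqrt\delta$ per step. It remains to show that
\begin{equation}\label{eq:goal2}
|\Lambda_\mu(1+g_1,\dots,1+g_q)-1|\le Z(P).
\end{equation}

For $\gamma\in\Gamma$ put $f_{i,\gamma}=\E[f_i\overline{\chi_\gamma}\mid\cB_0]$, a function bounded by $1$. By Lemma~\ref{lem:char}, the subspaces $\chi_\gamma L^2(\cB_0)$ are pairwise orthogonal. Their span is dense in $L^2(\cB)$, and the projection of $f_i$ onto the one indexed by $\gamma$ is $\chi_\gamma f_{i,\gamma}$. Hence there is a countable subgroup $G\le\Gamma$ such that, for all $i$,
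\[
g_i=\sum_{\gamma\in G\setminus\{0\}}\chi_\gamma f_{i,\gamma}\qquad\text{in }L^2(X).
\]
For a finite set $U\subseteq G$, Lemma~\ref{lem:char} also gives
\[
0\le\E\Big[\Big|f_i-\sum_{\gamma\in U}\chi_\gamma f_{i,\gamma}\Big|^2\ \Big|\ \cB_0\Big]
=\E[f_i^2\mid\cB_0]-\sum_{\gamma\in U}|f_{i,\gamma}|^2 .
\]
So $\sum_{\gamma\in G}|f_{i,\gamma}|^2\le1$ almost everywhere. Since $f_i$ is real, we also have $f_{i,-\gamma}=\overline{f_{i,\gamma}}$. Thus, for almost every $x\in X$, the function $w_i^x$ given by $w_i^x(0)=1$ and $w_i^x(\gamma)=|f_{i,\gamma}(x)|$ for $\gamma\neq0$ is a weight on $G$.

Finite partial sums of the series for $g_i$ are bounded functions. By \eqref{eq:cont}, we can therefore replace $g_1,\dots,g_q$ in turn by finite partial sums $\tilde g_1,\dots,\tilde g_q$, with an arbitrarily small total change in $\Lambda_\mu$. Now expand $\Lambda_\mu(1+\tilde g_1,\dots,1+\tilde g_q)$ into finitely many terms indexed by $y\in G^q$. The term $y=0$ equals $1$. By Lemma~\ref{lem:char}, a term vanishes unless $y\in Y(G)$, and in that case it equals $\E\prod_{i:\,y_i\ne0}f_{i,y_i}(x_i)$. Therefore
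\[
|\Lambda_\mu(1+\tilde g_1,\dots,1+\tilde g_q)-1|\le\E\sum_{y\in Y(G)\setminus\{0\}}\ \prod_iw_i^{x_i}(y_i)\le Z(P).
\]
This proves \eqref{eq:goal2}, and hence \eqref{eq:goal}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take any non-adaptive test with perfect completeness and fix its randomness. This fixes the queries $x_1,\dots,x_k$ and the set of accepted answers, which we view as a subset of $\F_2^k$. Let $a_1,\dots,a_n\in\F_2^k$ be the columns of the query matrix. By perfect completeness, all of them are accepted (with probability $1$ over the randomness).

Let $S$ be a uniformly random subset of $[n]$ of odd size. The answer of $\phi_S$ is $\sum_{t\in S}a_t$, which is uniform on the affine span of the columns. If this span has dimension $r$, it contains at least $r+1$ distinct columns. So $\phi_S$ is accepted with probability at least $(r+1)/2^r\ge(k+1)/2^k$.

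Finally, $\phi_S$ is $(d,\tau)$-quasirandom whenever $|S|>d$, and the probability of this tends to $1$ as $n\to\infty$. So some quasirandom function, which is also folded, is accepted with probability at least $(k+1)/2^k-o_n(1)$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:structure}, \ref{lem:lowdeg} and~\ref{lem:char}}\label{sec:proofs}

We begin with Lemma~\ref{lem:char}, since it is used in the proof of Lemma~\ref{lem:lowdeg}.

\subsection{Multiplying characters}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
By density we may assume that the $s_i$ are smooth, and by scaling that they are bounded by $1$. We work at index $m$ and suppress it from the notation. If the columns of the matrix are $a_1,\dots,a_n$, then
\[
\Psi:=\prod_i\chi_{y_i}(x_i)=\prod_t\psi_t(a_t),\qquad\text{where }\psi_t(a)=e\big(\ip ay_t\big).
\]
In the first case of the lemma $\Psi\equiv1$, and there is nothing more to prove.

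In the second case, take $a$ in the support with $\ip ay\ne0$. This element lies in $\Gamma$, so it does not lie in $\Theta_0$. Since
\[
\Var_\lambda[\psi_t]\ge\lambda(0)\lambda(a)\,|1-\psi_t(a)|^2\ge16\,\lambda(0)\lambda(a)\,\|\ip ay_t\|^2,
\]
we get $\lim\sum_t\Var_\lambda[\psi_t]=\infty$. Let $T_\rho$ be the noise operator of the product space $\lambda^{\otimes n}$. For each fixed $\rho<1$,
\[
\|T_\rho\Psi\|_2^2=\prod_t\big(1-(1-\rho^2)\Var_\lambda[\psi_t]\big)\longrightarrow0 .
\]
Let $F=\prod_is_i(x_i)$, viewed as a function on the same space. The marginals of $\lambda$ are uniform, so \eqref{eq:product} shows that $\Inf[F]\le K$ for some $K$ independent of $m$. By \eqref{eq:noise},
\[
|\E[\Psi F]|\le|\E[(T_\rho\Psi)F]|+|\E[\Psi(F-T_\rho F)]|\le\|T_\rho\Psi\|_2+\sqrt{(1-\rho)K}.
\]
Take the limit in $m$, and then let $\rho\to1$.
\end{proof}

\subsection{Moving to structured functions}

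\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We may assume that all the $h_j$ are limits of real functions bounded by $1$. Suppose that $|\Lambda_\mu(h_1,\dots,h_q)|>\eps>0$. Then the same inequality holds at every index $m$ in some set belonging to the ultrafilter. Write $h=h_i$. We show that $h$ has nonzero inner product with a function in $L^\infty(\cB)$, which contradicts $\E[h\mid\cB]=0$.

If $P$ is rigid, then Theorem~\ref{thm:invk} gives $\ip h{T_{1-\kappa}h}\ge\kappa$ in the limit. Since $T_{1-\kappa}h$ is smooth, we are done.

Now let $P$ be separating, and take $\one_R,\one_C\in P$ with $R\cap C=\{i\}$. Put $A=[q]\setminus R$ and $A'=R\setminus\{i\}$. We work at an index $m$ as above. The correlation has the form $\E[h(x_i)F(x_A)F'(x_{A'})]$, with $F$ and $F'$ real and bounded by $1$.

Define a random quadruple $(a,a',b,b')\in P^4$ as follows. First, $a$ and $a'$ are samples from $\mu$ that agree on $A$ and are conditionally independent given this common restriction. Then $(b,b')$ is a conditionally independent copy of $(a,a')$, given $(a_{A'},a'_{A'})$. Let $x,x',z,z'$ be the four matrices formed by $n$ independent such quadruples. Applying Cauchy--Schwarz first over $x_A$ and then over $(x_{A'},x'_{A'})$ gives
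\begin{align*}
\eps^2&\le\E\big[h(x_i)h(x_i')F'(x_{A'})F'(x'_{A'})\big],\\
\eps^4&\le\E\big[h(x_i)h(x'_i)h(z_i)h(z'_i)\big].
\end{align*}
The last expression is a variant of the swap norm of \cite{BKLM6}. We view it as a $3$-wise correlation under the distribution $\xi$ of
\[
\big(a_i,\ (a'_i,b_i),\ b'_i\big)\in\{0,1\}\times\{0,1\}^2\times\{0,1\}.
\]
The first marginal of $\xi$ is uniform. The points $0$ and $\one_R$ agree on $A$, and the points $0$ and $\one_C$ agree on $A'$. So each of the quadruples
\begin{gather*}
(0,0,0,0),\qquad(\one_R,\one_R,\one_R,\one_R),\qquad(0,\one_R,0,\one_R),\\
(\one_R,0,\one_R,0),\qquad(0,0,\one_C,\one_C),\qquad(\one_C,\one_C,0,0)
\end{gather*}
has positive probability. Hence the support of $\xi$ contains
\[
(0,00,0),\quad(1,11,1),\quad(0,10,1),\quad(1,01,0),\quad(0,01,1),\quad(1,10,0).
\]
All four middle symbols occur here. The middle symbol $10$ occurs with both values of the first coordinate and with both values of the third. The first and third coordinates occur in all four combinations. Thus $\xi$ is pairwise-connected.

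By Theorem~\ref{thm:inv3}, $|\ip h{L\cdot\Pi}|\ge\kappa$, where $L$ has degree at most $d$ and $\|L\|_2\le1$. Here $d$ and $\kappa$ do not depend on $m$. A product function of modulus one on $\{0,1\}^n$ is a constant times $e(\sum_t\theta_tx_t)$, and we absorb the constant into $L$.

Let $s$ be $L$ composed with the nearest-point projection onto the disc of radius $2/\kappa$. This projection is $1$-Lipschitz, so $\Inf[s]\le\Inf[L]\le d$. Also $|L-s|\le\frac\kappa2|L|^2$ pointwise, so $|\ip h{s\cdot\Pi}|\ge\kappa/2$. In the limit we obtain a smooth function $s$ and a character $\chi_\theta$ with $|\ip h{s\chi_\theta}|\ge\kappa/2$, as required.
\end{proof}

\subsection{Removing the low-degree part}

The proof uses the replacement method behind the invariance principle \cite{MOO10,Mos10}. We compare $\mu$ with another Boolean distribution that has the same first and second moments.

\begin{proof}[Proof of Lemma~\ref{lem:lowdeg}]
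To simplify notation let $i=1$, and assume that $\|h_j\|_\infty\le1$ for $j\ge2$. Write $f_0=\E[f\mid\cB_0]$.

We first check that $T_\rho f\to f_0$ in $L^2$ as $\rho\to1$. For every bounded $u$, the function $T_\rho u$ is smooth, so $\ip{T_\rho(f-f_0)}u=\ip{f-f_0}{T_\rho u}=0$. Thus $T_\rho f=T_\rho f_0$. By \eqref{eq:noise}, $T_\rho s\to s$ for smooth $s$. The smooth functions are dense in $L^2(\cB_0)$ and $T_\rho$ is a contraction, so $T_\rho f_0\to f_0$. By \eqref{eq:cont}, it is therefore enough to fix $0<\rho<1$ and prove the bound for $g=T_\rho f$ in place of $h_1$.

Let $\mu'$ be the following distribution. With probability $\delta$, draw a point from $\nu$. Otherwise, draw a point from $\mu_0$ and replace its first bit by an independent uniform bit. We prove that
\begin{align}
|\Lambda_{\mu'}(g,h_2,\dots,h_q)|&\le\sqrt\delta,\label{eq:muprime}\\
\Lambda_\mu(g,h_2,\dots,h_q)&=\Lambda_{\mu'}(g,h_2,\dots,h_q).\label{eq:replace}
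\end{align}

\paragraph{Proof of \eqref{eq:muprime}:}
Work at index $m$, and let $W$ be the set of columns drawn from $\nu$. Condition on $W$, on $x_2,\dots,x_q$, and on the bits of $x_1$ in $W$. The other bits of $x_1$ remain uniform, so the conditional expectation of $g(x_1)$ is $\sum_{S\subseteq W}\hat g(S)\phi_S(x_1)$. Its mean square is $\sum_S\delta^{|S|}\hat g(S)^2$, which is at most $\delta$ because $\hat g(\emptyset)=0$. Now apply Cauchy--Schwarz.

\paragraph{Proof of \eqref{eq:replace}:}
By density we may assume that $h_j=\chi_{y_j}s_j$, with $y_j\in\Gamma$ and with $s_j$ smooth and bounded by $1$. Put $y_1=0$. The supports of $\mu$ and $\mu'$ contain $0$ and have the same projection to the coordinates $2,\dots,q$. So the same case of Lemma~\ref{lem:char} applies to both sides. It is thus enough to treat $h_j=s_j$. Put $s_1=g$.

Work at index $m$, and change the distribution of the columns from $\mu$ to $\mu'$ one at a time. Every row is uniform in each hybrid. Expand $s_j=E_ts_j+(-1)^{x_t}D_ts_j$. The change caused by column $t$ is
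\[
\sum_{S\subseteq[q]}\Big(\E_{\mu}\phi_S-\E_{\mu'}\phi_S\Big)\cdot\E\Big[\prod_{j\in S}D_ts_j(x_j)\prod_{j\notin S}E_ts_j(x_j)\Big].
\]
The first factor is zero if $1\notin S$. If $1\in S$ it equals $(1-\delta)\E_{\mu_0}\phi_S$, which is zero for $|S|\le2$ by pairwise independence. So each surviving $S$ contains $1$ and two further indices $j,l$. Let $r=1+1/\rho>2$, and define $r'$ by $1/r+1/r'=1/2$. By H\"older's inequality, the term of $S$ has absolute value at most
\[
\|D_tg\|_r\,\|D_ts_j\|_2\,\|D_ts_l\|_{r'} .
\]
Set
\[
u_t=\Inf_t[T_{\sqrt\rho}f]=\sum_{S\ni t}\rho^{|S|}\hat f(S)^2,\qquad v_t=\sum_{j\ge2}\Inf_t[s_j].
\]
Since $D_tg=\sqrt\rho\;T_{\sqrt\rho}D_tT_{\sqrt\rho}f$, Theorem~\ref{thm:hyper} gives $\|D_tg\|_r\le u_t^{1/2}$. Since $|D_ts_l|\le1$, we have $\|D_ts_l\|_{r'}\le v_t^{1/r'}$. The total change over all columns is therefore at most
\[
2^q\sum_tu_t^{1/2}v_t^{1/2+1/r'}\le2^q\big(\max_tu_t\big)^{1/r'}\sum_t(u_t+v_t).
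\]
The last sum is bounded independently of $m$, by \eqref{eq:noise} and smoothness. Quasirandomness gives $u_t\le1/m+\rho^m$. So the total change tends to $0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:predicate}}\label{sec:code}

Choose $0<\alpha<1/2$ whose binary entropy is at most $\eta/18$. In particular $\alpha\le\eta/36$. Set
\[
\beta=\frac\alpha4,\qquad\sigma=2^{-6/(\eta\beta)},\qquad L=\lceil1+\sigma^{-2}\rceil,\qquad j=\Big\lceil\frac{12L}\eta\Big\rceil,\qquad p_0=\max\Big\{(8L)^{6/\eta},\frac{L^2}\beta\Big\}.
\]
These constants depend only on $\eta$. Throughout, $q$ is sufficiently large in terms of $\eta$, and
\[
r=\lceil\eta q\rceil,\qquad\ell=\Big\lfloor\Big(\frac12-\frac\eta4\Big)q\Big\rfloor .
\]
Identify the coordinates with $\F_q=\{0,\dots,q-1\}$. A \emph{window} is one of the $q$ cyclic intervals of length $\ell$.

\subsection{Choosing the points}

Let $B$ be the Paley core and let $b=\lceil\sqrt q\rceil$. The predicate $P$ consists of
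\begin{enumerate}
\item the points of $H(B)$ and the point $\one$;
\item the indicators of the sets $\{i:\lfloor i/b\rfloor=c\}$ and $\{i:i\equiv c\pmod b\}$, for $0\le c<b$;
\item $r$ independent uniformly random points of $\{0,1\}^q$.
\end{enumerate}
Then $|P|\le q+2+2b+r\le(1+2\eta)q$. The second item makes $P$ separating, and hence admissible.

If $y\in Y(G)$, then $By=0$ and $\sum_iy_i=0$. By \eqref{eq:core},
\begin{equation}\label{eq:torsion}
Ny=0 .
\end{equation}
The number $N$ has at most $\log_2q$ prime factors, counted with multiplicity, and all of them lie in $(p_0,q]$.

Given lists $\mathcal L_i\subseteq G$ of size at most $L$, their \emph{box} is the set of $y\in G^q$ such that $y_i\in\mathcal L_i$ for all but at most $\beta q$ indices $i$.

\begin{lemma}\label{lem:field}
With positive probability, the following hold for every prime $p\mid N$.
\begin{enumerate}
\item[(a)] Every nonzero $y\in Y(\F_p)$ has more than $\alpha q$ nonzero entries.
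\item[(b)] No nonzero $y\in Y(\F_p)$ vanishes on a window.
\item[(c)] Every box in $\F_p^q$ contains at most $q^j$ elements of $Y(\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $p$ we bound the failure probability by $2^{-\Omega_\eta(q)}$. A union bound over the primes then finishes the proof.

Let $V\subseteq\F_p^q$ be a fixed subspace of dimension at most $r/3$. A random point of $\{0,1\}^q$ is orthogonal to a given nonzero vector with probability at most $1/2$. So each random point lowers the dimension of the surviving subspace of $V$ with probability at least $1/2$, as long as that subspace is nonzero. By Hoeffding's inequality,
\begin{equation}\label{eq:kill}
\Pr\big[V\cap Y(\F_p)\ne\{0\}\big]\le\exp(-r/18).
\end{equation}

For (a), apply \eqref{eq:kill} to each coordinate subspace of dimension $\lfloor\alpha q\rfloor$. There are at most $2^{\eta q/18}$ of these, so the total failure probability is exponentially small.

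For (b), note that the kernel of $B$ over $\F_p$ is a cyclic code, of some dimension $\kappa\le(q+1)/2$ by \eqref{eq:rank}. A codeword that vanishes on $\kappa$ consecutive positions is zero. Indeed, after a shift it is a multiple of the generator polynomial and has smaller degree. Hence the codewords that vanish on a given window form a subspace of dimension at most $(q+1)/2-\ell\le r/3$. Apply \eqref{eq:kill} to each of these $q$ subspaces.

For (c), call a $j$-tuple of vectors in $\F_p^q$ \emph{bad} if the vectors lie in a common box and every nontrivial linear combination of them has more than $\alpha q$ nonzero entries. Suppose that (a) holds and (c) fails. Then some box contains more than $p^j$ elements of $Y(\F_p)$, so it contains $j$ linearly independent ones, and these form a bad tuple.

Every box is contained in one of at most $p^{Lq}$ boxes, and each box has at most $(2Lp^\beta)^q$ elements. So there are at most $p^{Lq}(2Lp^\beta)^{jq}$ bad tuples.

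Fix a bad tuple, and let $c_i\in\F_p^j$ be the columns of the $j\times q$ matrix that it forms. This matrix still has rank $j$ after any set of at most $\alpha q$ columns is deleted. So we can greedily choose $M=\lfloor\alpha q/j\rfloor$ disjoint sets of columns $K_1,\dots,K_M$, each a basis of $\F_p^j$. We now follow Hal\'asz \cite{Hal77}. For uniform $a\in\{0,1\}^q$, Fourier inversion and H\"older's inequality give
\begin{align*}
\Pr\Big[\sum_ia_ic_i=0\Big]
&\le\E_{\xi\in\F_p^j}\prod_i\Big|\cos\frac{\pi\ip\xi{c_i}}p\Big|
\le\prod_{u=1}^M\Big(\E_{\xi\in\F_p^j}\prod_{i\in K_u}\Big|\cos\frac{\pi\ip\xi{c_i}}p\Big|^M\Big)^{1/M}\\
&=\Big(\E_{v\in\F_p}\Big|\cos\frac{\pi v}p\Big|^M\Big)^j .
\end{align*}
By monotonicity and the bound $\cos u\le\exp(-u^2/2)$ for $|u|\le\pi/2$, the last expectation is at most
\[
\frac1p+\int_{-1/2}^{1/2}\cos^M(\pi u)\,du\le\frac1p+\frac1{\sqrt M}\le2p^{-1/3}.
\]
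Here we used $M\ge q^{2/3}\ge p^{2/3}$. So the tuple lies in $Y(\F_p)$ with probability at most $(2p^{-1/3})^{j\eta q}$. Since $L\le j\eta/12$ and $\beta\le\eta/12$, the probability that some bad tuple lies in $Y(\F_p)$ is at most
\[
p^{Lq}(2Lp^\beta)^{jq}(2p^{-1/3})^{j\eta q}\le\big(4Lp^{-\eta/6}\big)^{jq}\le2^{-jq}.\qedhere
\]
\end{proof}

From now on, fix $P$ satisfying the conclusions of Lemma~\ref{lem:field}.

\subsection{Moving to an arbitrary group}

\begin{lemma}\label{lem:group}
For every Abelian group $G$, statements (a) and (b) hold for $Y(G)$, and every box in $G^q$ contains at most $q^{j\log_2q}$ elements of $Y(G)$.
\end{lemma}

\begin{proof}
Statements (a) and (b) follow from \eqref{eq:torsion} and Observation~\ref{obs:prime}.

Let $p\mid N$ be prime. We first show that a box contains at most $q^j$ relations $y$ with $py=0$. Take a finite set $F$ of such relations, and discard from the lists all elements not annihilated by $p$. The lists and the entries of the members of $F$ span a finite-dimensional vector space over $\F_p$. A random linear functional on this space fails to be injective on a given list with probability at most $L^2/p\le\beta$. Fix a functional $\varphi$ that is injective on all but at most $\beta q$ of the lists.

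Two distinct members of $F$ differ in more than $\alpha q=4\beta q$ positions. At one of these positions, both entries belong to the list and $\varphi$ is injective on the list. So applying $\varphi$ entry by entry is injective on $F$. The image lies in $Y(\F_p)$ and in the box of the lists $\varphi(\mathcal L_i)$. By Lemma~\ref{lem:field}(c), $|F|\le q^j$.

Next let $e\mid N$ be a product of $\omega$ primes. We show by induction on $\omega$ that a box contains at most $q^{j\omega}$ relations with $ey=0$. This is clear for $\omega=0$. Otherwise write $e=pe'$. The map $y\mapsto py$ sends these relations to relations annihilated by $e'$ in the box of the lists $p\mathcal L_i$. So its image has size at most $q^{j(\omega-1)}$. Fix $y^0$ in a fibre of the map. As $y$ ranges over the fibre, $y-y^0$ is a relation annihilated by $p$ in the box of the lists $\mathcal L_i-y^0_i$. So the fibre has size at most $q^j$. This completes the induction. Now take $e=N$ and use \eqref{eq:torsion}.
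\end{proof}

\subsection{Bounding the sum over relations}

Let $w_1,\dots,w_q$ be weights on an Abelian group $G$, and let $\mathcal L_i=\{\gamma:w_i(\gamma)>\sigma\}$. Then $0\in\mathcal L_i$ and $|\mathcal L_i|\le1+\sigma^{-2}\le L$. We split the sum that defines $Z(P)$ into two parts.

\paragraph{Relations inside the box:}
Since $N$ is odd, \eqref{eq:torsion} shows that every nonzero entry $y_i$ of a relation satisfies $y_i\ne-y_i$. As $w_i(y_i)=w_i(-y_i)$, it follows that $w_i(y_i)^2\le1/2$. By Lemma~\ref{lem:group}, the nonzero relations inside the box contribute at most
\begin{equation}\label{eq:inside}
q^{j\log_2q}\cdot2^{-\alpha q/2}.
\end{equation}

\paragraph{Relations outside the box:}
Classify these by the set $T=\{i:y_i\notin\mathcal L_i\}$, which has more than $\beta q$ elements. Fix $T$. Let $u_i=w_i$ for $i\notin T$. For $i\in T$, let $u_i$ agree with $w_i$ outside $\mathcal L_i$ and vanish on $\mathcal L_i$. Put $s=q/\ell$, so that $s\ge2+\eta$.

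Every coordinate lies in exactly $\ell$ windows. By Lemma~\ref{lem:group}, a relation is determined by its restriction to any one window. As in Finner's inequality \cite{Fin92}, we apply H\"older's inequality with one factor for each window $Q$:
\begin{align*}
\sum_{y\in Y(G)}\prod_iu_i(y_i)
&=\sum_{y\in Y(G)}\prod_Q\prod_{i\in Q}u_i(y_i)^{1/\ell}
\le\prod_Q\Big(\sum_{y\in Y(G)}\prod_{i\in Q}u_i(y_i)^s\Big)^{1/q}\\
&\le\prod_Q\prod_{i\in Q}\Big(\sum_{\gamma\in G}u_i(\gamma)^s\Big)^{1/q}
=\prod_i\|u_i\|_{\ell^s(G)} .
\end{align*}
For $i\notin T$ we have $\|u_i\|_{\ell^s}\le\|w_i\|_{\ell^2}\le\sqrt2$. For $i\in T$ we have $u_i\le\sigma$ and $\sum_\gamma u_i(\gamma)^2\le1$, so
\[
\|u_i\|_{\ell^s}\le\|u_i\|_{\ell^{2+\eta}}\le\sigma^{\eta/(2+\eta)}\le\sigma^{\eta/3}.
\]
There are at most $2^q$ choices of $T$. So the relations outside the box contribute at most
\begin{equation}\label{eq:outside}
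2^q\cdot2^{q/2}\cdot\sigma^{\eta\beta q/3}=2^{-q/2}.
\end{equation}

Adding \eqref{eq:inside} and \eqref{eq:outside} gives
\[
Z(P)\le q^{j\log_2q}\,2^{-\alpha q/2}+2^{-q/2},
\]
which is at most $\eta$ for large $q$. This proves Lemma~\ref{lem:predicate}.\qed

\end{document}
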